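\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\mathbf 1}

\title{Optimal Stationary Contention Resolution for Matroids\\
and Two-Matroid Prophets}
\author{Claude}
\date{Autonomous unpublished manuscript}

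\begin{document}
\maketitle

\begin{abstract}
We show that every matroid has a stationary online contention resolution
scheme with the optimal selectability $1/2$. A scheme is stationary if the
law of its output is the same for all arrival orders. This guarantee was
known for weakly Rayleigh matroids. For the intersection of $k$ arbitrary
matroids, our scheme has selectability $1/(k+1)$.

The proof adapts the rank reservation and the charging argument of Abdi,
Banihashem, Hajiaghayi, and Mittal. We apply them to a random independent
set with product weights, whose law is preserved by every arrival.

A continuous version of the reservation goes further. For two matroids
representable over $\C$, and more generally for two matroids with the weak
half-plane property, we obtain selectability $(3-\sqrt5)/2\approx0.382$.
This is optimal among stationary schemes. It gives a prophet inequality with
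the same factor, improving the general $1/3$ bound for these intersections.
The factor was previously known for bipartite matchings. Our theorems are
existence results, and we do not bound the preprocessing time.
\end{abstract}

\section{Introduction}

An online contention resolution scheme (OCRS) rounds a fractional solution
while its elements arrive. Each element $i$ is active independently with a
known probability $x_i$. The scheme must decide at once whether to accept
an active element, and the accepted set must stay feasible. Its
\emph{selectability} is the largest $\alpha$ such that every $i$ is accepted
with probability at least $\alpha x_i$. Selectability $\alpha$ gives a
prophet inequality with factor $\alpha$~\cite{fsz}, and the best value for
one matroid is $1/2$~\cite{leesingla}.

Aminian, Niazadeh, and Nuti~\cite{ann} introduced a stronger requirement. A
scheme is \emph{stationary} if the arrival order has no effect on the
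distribution of the accepted set. Such a scheme needs no knowledge of the
order and is described by one probability law on feasible sets. They
obtained selectability $1/2$ for weakly Rayleigh matroids. This leaves the
question of whether stationarity costs anything for a general matroid.

A second question concerns the intersection of two matroids, which models
branchings, rainbow forests, and matchings with laminar capacities. Suppose
each matroid blocks an element with probability $\alpha$. A union bound
leaves the element available with probability $1-2\alpha$, and the equation
$\alpha=1-2\alpha$ gives the known factor $1/3$~\cite{mnv}. Independent
blocking would instead give $\alpha=(1-\alpha)^2$, whose root in $(0,1)$ is
\[
 \alpha_*=\frac{3-\sqrt5}{2}\approx0.382 .
\]
This value is attained for bipartite matchings~\cite{ann}. We know of no
earlier bound above $1/3$ even for a graphic matroid intersected with a
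partition matroid.

We settle the first question, and we attain $\alpha_*$ for all pairs of
complex-representable matroids. Both proofs set aside rank for elements that
would otherwise be spanned too often.

\subsection{Our results}

Write $P(M)$ for the independence polytope of a matroid $M$. All matroids
below have the same finite ground set $E$.

\begin{theorem}[Stationary schemes for arbitrary matroids]
\label{thm:all}
Let $M_1,\ldots,M_k$ be matroids and let $x\in\bigcap_\ell P(M_\ell)$.
There is a stationary OCRS for their common independent sets with
selectability at least $1/(k+1)$. In particular, every matroid has a
stationary OCRS with selectability at least $1/2$.
\end{theorem}

A matroid has the \emph{weak half-plane property} if its bases are the
monomials of a stable polynomial with nonnegative coefficients; see
Section~\ref{sec:stable}. Every matroid representable over $\C$ has this
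property. This includes graphic, cographic, regular, partition, laminar, and
transversal matroids, as well as gammoids.

\begin{theorem}[Optimal stationary schemes for two matroids]
\label{thm:two}
Let $M_1,M_2$ have the weak half-plane property and let
$x\in P(M_1)\cap P(M_2)$. There is a stationary OCRS for their common
independent sets that accepts each $i$ with probability exactly
$\alpha_*x_i$.
\end{theorem}

\begin{corollary}[Two-matroid prophet inequality]
\label{cor:prophet}
Let $M_1,M_2$ have the weak half-plane property. Let the values $X_i$ be
independent, nonnegative, and integrable, with known laws. There is an online
algorithm whose expected value, in every fixed arrival order, is at least
$\alpha_*$ times the expected maximum value of a common independent set. The
algorithm does not need to know the order.
\end{corollary}

\paragraph{Optimality and computation.}
For stationary schemes, the constant $1/2$ is optimal in rank one, and
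$\alpha_*$ is optimal for two partition matroids
(Proposition~\ref{prop:upper}). We do not claim that $\alpha_*$ is optimal
for nonstationary schemes or for prophet inequalities. For two arbitrary
matroids we obtain only $1/3$, and we do not know whether the hypothesis of
Theorem~\ref{thm:two} can be removed. Our laws come from minimax and
compactness arguments, and we make no polynomial-time claim.

\subsection{Related work and the role of the model}

\paragraph{Prophets and contention resolution.}
Kleinberg and Weinberg~\cite{kw} proved the factor $1/2$ for one matroid and
$1/(4k-2)$ for $k$ matroids. Feldman, Svensson, and Zenklusen~\cite{fsz}
introduced online contention resolution. Lee and Singla~\cite{leesingla}
used linear programming duality to turn weighted guarantees into
per-element ones, as we do in Section~\ref{sec:weight}. MacRury, Nuti, and
Vondr\'ak~\cite{mnv} obtain $1/(k+1)$ for $k$-matchoids. Thus the new content
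of Theorem~\ref{thm:all} is stationarity, whereas Theorem~\ref{thm:two} also
improves the constant. For matchings, the factor $1/3$ of Gravin and
Wang~\cite{gw} was improved by Ezra, Feldman, Gravin, and Tang~\cite{efgt},
and by MacRury, Ma, and Grammel~\cite{mmg}.

\paragraph{Stationary schemes.}
The model and its implementation by resampling are due to Aminian, Niazadeh,
and Nuti~\cite{ann}. Their maximum-entropy method is the pattern for our
choice of activities in Section~\ref{sec:two}, and their result for bipartite
matchings is the partition case of Theorem~\ref{thm:two}. Our additions are
the choice of reserve weights in Lemma~\ref{lem:choice} and its combination
with the correlation inequality of Lemma~\ref{lem:correlation}.

\paragraph{Reserving rank.}
Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{abhm} replace a matroid by a
direct sum of minors in which no set has more expected excess value than its
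rank can pay for. They then observe that the excess lost inside a random
closure is paid for by the rank of that closure. This is the idea on which
we build. Kalantarzadeh and Pashkovich~\cite{kp} study closely related
almost non-adaptive rules, including rules for intersections. The guarantee
of~\cite{abhm} holds against an almighty adversary. Ours concern orders that
are fixed in advance, and they control every element separately.

\paragraph{Stable polynomials.}
The half-plane property was studied by Choe, Oxley, Sokal, and
Wagner~\cite{cosw} and by Br\"and\'en~\cite{branden}. For bipartite graphs,
our correlation inequality is a classical fact about the monomer--dimer
model of Heilmann and Lieb~\cite{hl}. Pairing two stable polynomials by
differential operators is also an established technique. It appears in work
on mixed determinants~\cite{bb} and on counting common bases~\cite{ao,sv}.

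\paragraph{Organization.}
Section~\ref{sec:techniques} describes the two arguments, and
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:all} proves
Theorem~\ref{thm:all}, and Section~\ref{sec:two} proves
Theorem~\ref{thm:two}. Section~\ref{sec:prophet} contains the prophet
inequality and the upper bounds.

\section{Our approach and techniques}
\label{sec:techniques}

\subsection{Protecting a random independent set}

\paragraph{Design a law, then resample.}
Suppose a law $\mu$ on feasible sets satisfies $\mu(T+i)\le x_i\mu(T)$ for
all $i\notin T$. Draw a set from $\mu$ before the first arrival. When $i$
arrives, resample its membership given the other coordinates. The
conditional probability of including $i$ is at most $x_i$, so the resampling
can include $i$ only when it is active. The task is therefore to find such a
law with large marginals.

\paragraph{Product weights alone are not enough.}
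The natural candidate gives each independent set $S$ the weight
$\prod_{i\in S}x_i$. Consider the graphic matroid of an edge $uv$ together
with $m$ paths of length two from $u$ to $v$. Put $x_{uv}=1$ and $x_i=1/2$ on
the paths. The forests containing $uv$ have total weight $2^m$, and the
others have total weight $2^m(1+m/8)$. So $uv$ is chosen with probability
$1/(2+m/8)$. If we reserve rank for $uv$ by contracting it when testing the
other edges, every edge $i$ is chosen with probability $x_i/2$.

\paragraph{Let the closure pay for what it blocks.}
By duality, it suffices to handle one weight vector at a time. Following
\cite{abhm}, we split each weight into a price and an excess, and we replace
the matroid by a direct sum of minors. Under product weights on that direct
sum, $i$ is chosen with probability $x_i\Prb(i\notin\cl S)$. We therefore
collect all the excess outside $\cl S$. The excess inside $\cl S$ is at most
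the price of $S$, which we also collect.

\subsection{From one matroid to two}

\paragraph{Make the reservation continuous.}
The argument above uses a union bound when there are two matroids. To avoid
it, we change the way rank is reserved. Give every element a \emph{reserve
weight} $v_i$, and weigh an independent set by the total weight of its
completions to a basis. If $h$ is a polynomial listing the bases, this total
is the derivative $\partial_Sh(v)$. A large $v_i$ penalizes the sets that
span $i$. As the reserve weights move to widely separated scales, the
dominant sets are those independent in a direct sum of minors.

\paragraph{Replace the closure by a ratio.}
The indicator of $i\notin\cl S$ now becomes the ratio
$\rho(i\mid S)=\partial_i\partial_Sh(v)/\partial_Sh(v)$. It vanishes when $S$
spans $i$, and stability makes it nonincreasing in $S$. We choose the reserve
weights by minimizing a potential. At the minimum, every element keeps
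nearly a $1-\alpha$ fraction of its initial ratio in expectation, in each
matroid.

\paragraph{The two matroids are positively correlated.}
Stability also gives $\E[\rho_1\rho_2]\ge\E[\rho_1]\,\E[\rho_2]$. An element
therefore keeps nearly a $(1-\alpha)^2$ fraction of the product of its two
ratios. This is enough to accept it with probability $\alpha x_i$ whenever
$\alpha<(1-\alpha)^2$.

\section{Model and preliminaries}
\label{sec:prelim}

\subsection{Matroid notation}

We write $r_M$ and $\cl_M$ for rank and closure, and $M|U$ and $M/F$ for
restriction and contraction. Thus $r_{M/F}(A)=r_M(F\cup A)-r_M(F)$. For a
vector $z$, put $z(A)=\sum_{i\in A}z_i$ and $z^A=\prod_{i\in A}z_i$. Then
\[
 P(M)=\{z\in\R_{\ge0}^E: z(A)\le r_M(A)\text{ for all }A\subseteq E\}.
\]
We abbreviate $T\cup\{i\}$ to $T+i$ and $T\setminus\{i\}$ to $T-i$. By
Edmonds' theorem~\cite{edmonds}, every $x\in P(M_1)\cap P(M_2)$ is the
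marginal vector of a random common independent set.

\subsection{Activity and arrival order}

Let $\Fcal\subseteq2^E$ be a downward-closed family, and let $x\in[0,1]^E$.
The scheme knows both. The elements arrive in an order that is fixed in
advance and is unknown to the scheme. Element $i$ is active independently
with probability $x_i$, and its status is revealed on arrival. Only active
elements may be accepted, and the accepted set must belong to $\Fcal$.

Call a probability law $\mu$ on $\Fcal$, extended by zero to $2^E$,
\emph{admissible} if
\begin{equation}
 \mu(T+i)\le x_i\,\mu(T)\qquad(T\subseteq E,\ i\notin T).
 \label{eq:admissible}
\end{equation}
The admissible laws form a compact convex set. The following algorithm and
lemma are from~\cite{ann}; we include the short proof.

\begin{algorithm}[htbp]
\caption{Online selection from an admissible law}
\label{alg:online}
\textbf{Preprocessing:} Draw a virtual set $S\sim\mu$.
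\begin{enumerate}[leftmargin=2em,label=\arabic*.]
\item When $i$ arrives, put $T=S-i$ and
      $q=\mu(T+i)/\bigl(\mu(T)+\mu(T+i)\bigr)$.
\item If $i$ is active, accept it with probability $q/x_i$. Otherwise reject
      it.
\item Set $S=T+i$ if $i$ was accepted, and $S=T$ if it was not.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:implement}
If $\mu$ is admissible, Algorithm~\ref{alg:online} is an OCRS whose output
has law $\mu$ in every order. Conversely, the output law $\mu$ of any
stationary OCRS satisfies
\begin{equation}
 (1-x_i)\,\mu(T+i)\le x_i\,\mu(T)\qquad(T\subseteq E,\ i\notin T).
 \label{eq:necessary}
\end{equation}
\end{lemma}

\begin{proof}
Admissibility gives $q\le x_i$. The status of $i$ is independent of the
virtual set just before $i$ arrives. Each step therefore resamples one
coordinate from its conditional law under $\mu$, so $S\sim\mu$ throughout.
The accepted elements are the members of $S$ that have arrived. They form a
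feasible set, which equals $S$ at the end.

For the converse, let $i$ arrive last. The set accepted before $i$ equals $T$
with probability $\mu(T)+\mu(T+i)$. This event is independent of the status
of $i$. Hence $\mu(T+i)\le x_i(\mu(T)+\mu(T+i))$.
\end{proof}

\subsection{Stable polynomials}
\label{sec:stable}

A real polynomial is \emph{stable} if it is nonzero whenever all its
variables have positive imaginary part. It is \emph{multi-affine} if it has
degree at most one in each variable. We use three standard facts, all
presented in Wagner's survey~\cite{wagner}.

\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{s:closure} Differentiating a stable polynomial, or setting one of
its variables to a real number, gives a stable polynomial or zero.
\item\label{s:rayleigh} If $g$ is multi-affine and stable, then
$\partial_ig\cdot\partial_jg\ge g\cdot\partial_i\partial_jg$ at every real
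point~\cite{branden}.
\item\label{s:ls} Suppose $P+yQ$ is stable, where $P$ and $Q$ do not involve
$y$ and $Q$ has degree at most one in a variable $z$. Then $P-\partial_zQ$ is
stable or zero~\cite{liebsokal}.
\end{enumerate}

A matroid has the \emph{weak half-plane property} if there are numbers
$c_B>0$, indexed by its bases, such that
\begin{equation}
 h(y)=\sum_{B\text{ a basis}}c_B\,y^B
 \label{eq:basis-polynomial}
\end{equation}
is stable. Suppose that vectors $a_i$ spanning $\C^d$ represent the matroid.
Then $h(y)=\det(\sum_iy_ia_ia_i^*)$ has this form by the Cauchy--Binet
formula. It is stable because the matrix has positive definite imaginary part
when all $y_i$ lie in the upper half-plane~\cite{cosw}.

\section{Decomposition and selection rule}
\label{sec:all}

This section proves Theorem~\ref{thm:all}. Delete the elements with $x_i=0$,
so that no $M_\ell$ has a loop. Fix a weight vector $w\in\R_{\ge0}^E$.

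\subsection{Construction of the blocks}

For $k=1$, the next lemma is the decomposition of~\cite[Lemmas~4.1, 4.2,
and~5.2]{abhm}, applied to the value that equals $w_i$ with probability $x_i$
and zero otherwise. For several matroids the prices must be chosen jointly;
compare~\cite{kp,mnv}. We give a proof but claim no novelty for the lemma.

\begin{lemma}
\label{lem:blocks}
There are price vectors $t^1,\ldots,t^k\in\R_{\ge0}^E$ and matroids
$\widehat M_1,\ldots,\widehat M_k$ on $E$ with the following properties. Put
\[
 t_i=\sum_{\ell=1}^k t_i^\ell,\qquad g_i=x_i(w_i-t_i)_+,\qquad K=g(E).
\]
For each $\ell$:
\begin{enumerate}[label=(\alph*)]
\item every independent set of $\widehat M_\ell$ is independent in $M_\ell$;
\item $g(\cl_{\widehat M_\ell}S)\le t^\ell(S)$ for every independent set $S$
      of $\widehat M_\ell$;
\item $\sum_i t_i^\ell x_i\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
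Over nonnegative price vectors, minimize
\[
 \Psi=\sum_{\ell=1}^k\int_0^\infty\sigma\,
      r_{M_\ell}\bigl(\{i:t_i^\ell>\sigma\}\bigr)\,d\sigma
      +\frac12\sum_i x_i(w_i-t_i)_+^2 .
\]
This function is continuous. Since there are no loops,
$\Psi\ge(t_i^\ell)^2/2$ for all $i$ and $\ell$, so a minimizer exists. The
last sum in $\Psi$, with its factor $1/2$, has partial derivative $-g_i$ with
respect to $t_i^\ell$.

Fix $\ell$. Let $\tau_1>\cdots>\tau_m\ge0$ be the distinct entries of
$t^\ell$. Define
\[
 U_j=\{i:t_i^\ell=\tau_j\},\qquad F_j=U_1\cup\cdots\cup U_j,\qquad
 N_j=(M_\ell/F_{j-1})|U_j,
\]
with $F_0=\varnothing$. Put $\widehat M_\ell=\bigoplus_jN_j$.

Raising $t^\ell$ by $\varepsilon$ on a set $A\subseteq U_j$ changes $\Psi$ by
$\varepsilon(\tau_jr_{N_j}(A)-g(A))+o(\varepsilon)$. If $\tau_j>0$, lowering
$t^\ell$ by $\varepsilon$ on all of $U_j$ changes $\Psi$ by
$\varepsilon(g(U_j)-\tau_jr_{N_j}(U_j))+o(\varepsilon)$. Minimality gives
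\begin{equation}
 g(A)\le\tau_jr_{N_j}(A)\quad(A\subseteq U_j),\qquad
 g(U_j)=\tau_jr_{N_j}(U_j).
 \label{eq:balance}
\end{equation}
When $\tau_j=0$, the equality follows from the inequality.

A set independent in $M_\ell/F_{j-1}$ can be added to any independent subset
of $F_{j-1}$. Induction on $j$ proves (a). For (b), apply \eqref{eq:balance}
to $A=\cl_{N_j}(S\cap U_j)$, which has rank $|S\cap U_j|$, and sum over $j$.
For (c), set $\tau_{m+1}=0$. Summation by parts and \eqref{eq:balance} give
\[
 \sum_i t_i^\ell x_i=\sum_j(\tau_j-\tau_{j+1})\,x(F_j)
 \le\sum_j(\tau_j-\tau_{j+1})\,r_{M_\ell}(F_j)
 =\sum_j\tau_jr_{N_j}(U_j)=K.\qedhere
\]
\end{proof}

\subsection{Expected weight of the random set}
\label{sec:weight}

Call $i$ \emph{eligible} if $w_i\ge t_i$. Let $\Fcal_w$ consist of the sets
of eligible elements that are independent in every $\widehat M_\ell$. Define
the law $\mu_w$ on $\Fcal_w$ by $\mu_w(S)\propto x^S$. The family $\Fcal_w$
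is downward closed, so $\mu_w$ is admissible. By Lemma~\ref{lem:blocks}(a),
it is supported on common independent sets of $M_1,\ldots,M_k$.

\begin{lemma}
\label{lem:weighted}
If $S\sim\mu_w$, then $\E[w(S)]\ge K\ge\frac1{k+1}\sum_iw_ix_i$.
\end{lemma}

\begin{proof}
Let $C=\bigcup_\ell\cl_{\widehat M_\ell}S$. For an eligible $i$, adding $i$
is a bijection from the sets of $\Fcal_w$ with $i\notin C$ to those that
contain $i$. It multiplies weights by $x_i$. Hence
$\Prb(i\in S)=x_i\Prb(i\notin C)$, and
\[
 w_i\Prb(i\in S)=t_i\Prb(i\in S)+g_i\Prb(i\notin C).
\]
The last identity also holds for ineligible elements, since both sides are
then zero. Summing over $i$ and using Lemma~\ref{lem:blocks}(b), we obtain
\[
 \E[w(S)]=\E[t(S)]+K-\E[g(C)]
 \ge K+\sum_{\ell}\E\bigl[t^\ell(S)-g(\cl_{\widehat M_\ell}S)\bigr]\ge K .
\]
On the other hand, $w_ix_i\le t_ix_i+g_i$. By Lemma~\ref{lem:blocks}(c),
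$\sum_iw_ix_i\le kK+K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\mu$ range over the admissible laws on common independent sets, and let
$w$ range over the probability vectors on $E$. By the minimax theorem and
Lemma~\ref{lem:weighted},
\[
 \max_\mu\min_i\Bigl(\Prb_\mu(i\in S)-\frac{x_i}{k+1}\Bigr)
 =\min_w\max_\mu\sum_iw_i\Bigl(\Prb_\mu(i\in S)-\frac{x_i}{k+1}\Bigr)\ge0 .
\]
Apply Lemma~\ref{lem:implement} to a maximizing law.
\end{proof}

\section{Two matroids}
\label{sec:two}

This section proves Theorem~\ref{thm:two}. Let $h_1,h_2$ be stable
polynomials of the form~\eqref{eq:basis-polynomial} for $M_1,M_2$. Scale them
so that all nonzero coefficients are at least one. Put $E_+=\{i:x_i>0\}$. No
element of $E_+$ is a loop in either matroid.

\subsection{Weighted completions}

Write $\partial_S=\prod_{i\in S}\partial_i$, and fix \emph{reserve weights}
$v^1,v^2\in[1,\infty)^E$. If $S$ is dependent in $M_\ell$, then
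$\partial_Sh_\ell$ is the zero polynomial. If $S$ is independent, then
$\partial_Sh_\ell(v^\ell)\ge1$, and we define
\[
 \rho_\ell(i\mid S)=
 \frac{\partial_i\partial_Sh_\ell(v^\ell)}{\partial_Sh_\ell(v^\ell)} .
\]
This ratio is zero exactly when $i\in\cl_{M_\ell}S$. In particular, it is
zero for $i\in S$.

\begin{lemma}
\label{lem:ratios}
If $T\subseteq S$ and $S$ is independent in $M_\ell$, then
$\rho_\ell(i\mid S)\le\rho_\ell(i\mid T)\le1$ for every $i$.
\end{lemma}

\begin{proof}
The polynomial $p=\partial_Th_\ell$ is multi-affine, and it is stable
by~\ref{s:closure}. For $j\in S\setminus T$, fact~\ref{s:rayleigh} gives
$\partial_i\partial_jp/\partial_jp\le\partial_ip/p$ at $v^\ell$. That is,
$\rho_\ell(i\mid T+j)\le\rho_\ell(i\mid T)$. Adding the elements of
$S\setminus T$ one at a time proves the first inequality. The coefficients of
$p$ are nonnegative, so
$p(v^\ell)\ge v_i^\ell\,\partial_ip(v^\ell)\ge\partial_ip(v^\ell)$. This
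proves the second.
\end{proof}

Given \emph{activities} $\lambda\in(0,\infty)^{E_+}$, define for
$S\subseteq E_+$
\begin{equation}
 W(S)=\lambda^S\,\partial_Sh_1(v^1)\,\partial_Sh_2(v^2),\qquad
 Z=\sum_{S\subseteq E_+}W(S),\qquad \mu(S)=\frac{W(S)}Z .
 \label{eq:law}
\end{equation}
The law $\mu$ is supported on the common independent subsets of $E_+$. For
$T$ in its support and $i\in E_+\setminus T$,
\begin{equation}
 \mu(T+i)=\lambda_i\,\rho_1(i\mid T)\,\rho_2(i\mid T)\,\mu(T).
 \label{eq:insert}
\end{equation}
Let $S\sim\mu$ and $i\in E_+$. Summing~\eqref{eq:insert} over $T$ gives
\begin{equation}
 \Prb(i\in S)=\lambda_i\,\E\bigl[\rho_1(i\mid S)\,\rho_2(i\mid S)\bigr].
 \label{eq:marginal}
\end{equation}
Differentiating~\eqref{eq:law} gives
\begin{equation}
 \frac{\partial\log Z}{\partial\log\lambda_i}=\Prb(i\in S),\qquad
 \frac{\partial\log Z}{\partial v_i^\ell}=\E[\rho_\ell(i\mid S)].
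 \label{eq:derivatives}
\end{equation}

\subsection{A correlation inequality}

\begin{lemma}
\label{lem:correlation}
For all activities, all reserve weights, and every $i\in E_+$,
\[
 \E\bigl[\rho_1(i\mid S)\,\rho_2(i\mid S)\bigr]
 \ge\E[\rho_1(i\mid S)]\;\E[\rho_2(i\mid S)].
\]
\end{lemma}

\begin{proof}
Let $\ind_i$ be the $i$th unit vector. In variables $z,y\in\C^E$ and
$s,u\in\C$, consider
\[
 G(z,y,s,u)=h_1(v^1+z+s\ind_i)\cdot h_2(v^2-y-u\ind_i).
\]
Suppose all the variables have positive imaginary part. Every argument of
$h_1$ then lies in the upper half-plane, so the first factor is nonzero.
Every argument of $h_2$ lies in the lower half-plane. Since $h_2$ is real,
conjugation shows that the second factor is nonzero. Thus $G$ is stable. It
is also multi-affine.

Process the elements $j\in E_+$ one at a time. Write the current polynomial
as $P+y_jQ$, and replace it by $P-\lambda_j\partial_{z_j}Q$. The polynomial
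$P+y_j\lambda_jQ$ is stable, because it results from scaling $y_j$ by a
positive number. So~\ref{s:ls} shows that the replacement is stable or zero,
and it is again multi-affine. At the end, set all remaining $z$ and $y$
variables to zero.

Each derivative in $y_j$ produces a minus sign, which cancels the minus sign
in front of $\lambda_j$. The resulting polynomial is therefore
\begin{align*}
 H(s,u)&=\sum_{S\subseteq E_+}\lambda^S\,
         \partial_Sh_1(v^1+s\ind_i)\,\partial_Sh_2(v^2-u\ind_i)\\
       &=Z\bigl(1+s\,\E[\rho_1]-u\,\E[\rho_2]-su\,\E[\rho_1\rho_2]\bigr),
\end{align*}
where $\rho_\ell=\rho_\ell(i\mid S)$. It is not the zero polynomial, so it is
stable by~\ref{s:closure}. Applying~\ref{s:rayleigh} to $H$ at the origin
gives $-\E[\rho_1]\,\E[\rho_2]\ge-\E[\rho_1\rho_2]$.
\end{proof}

\subsection{Choosing the reserve weights}

The next lemma plays the role of the decomposition in
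Lemma~\ref{lem:blocks}. It protects all elements at once.

\begin{lemma}
\label{lem:choice}
Let $0<\delta<\beta$ and $\gamma=1-\beta-2\delta>0$. There are activities and
reserve weights such that, for every $i\in E_+$ and $\ell\in\{1,2\}$,
\begin{equation}
 \Prb(i\in S)=\beta x_i,\qquad
 \E[\rho_\ell(i\mid S)]\ge\gamma\,\rho_\ell(i\mid\varnothing).
 \label{eq:choice}
\end{equation}
\end{lemma}

\begin{proof}
Fix $v_i^\ell=1$ for $i\notin E_+$. Let the other reserve weights range over
$[1,\infty)$, and let the activities range over $(0,\infty)$. Define
\[
 \Phi=\log Z-\beta\sum_{i\in E_+}x_i\log\lambda_i
      -\gamma\log h_1(v^1)-\gamma\log h_2(v^2).
\]
We will prove that
\begin{equation}
 \Phi\ge\delta\sum_{i\in E_+}x_i\,|\log\lambda_i|
        +\delta\log h_1(v^1)+\delta\log h_2(v^2).
 \label{eq:coercive}
\end{equation}

Assume this for the moment. Every $i\in E_+$ belongs to a basis of $M_\ell$,
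so $h_\ell(v^\ell)\ge v_i^\ell\ge1$. Hence the sublevel sets of $\Phi$ are
compact, and $\Phi$ has a minimizer. At that point, the derivative in
$\log\lambda_i$ is zero. The derivative in $v_i^\ell$ is nonnegative, because
$v_i^\ell$ can always be increased. Since
$\partial_i\log h_\ell(v^\ell)=\rho_\ell(i\mid\varnothing)$,
equation~\eqref{eq:derivatives} turns these two conditions
into~\eqref{eq:choice}.

It remains to prove~\eqref{eq:coercive}. Fix any point of the domain. Let
$I\subseteq E_+$ be a random common independent set with marginals $x$. Put
$\beta_i=\beta+\delta$ if $\lambda_i\ge1$, and $\beta_i=\beta-\delta$
otherwise. Form $J$ by keeping each $i\in I$ independently with probability
$\beta_i$. The set $J$ is common independent, and $Z\ge W(J)>0$. Therefore
\begin{equation}
 \log Z\ge\E[\log\lambda^J]
          +\sum_{\ell=1}^2\E[\log\partial_Jh_\ell(v^\ell)].
 \label{eq:trial}
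\end{equation}
By the choice of $\beta_i$,
\begin{equation}
 \E[\log\lambda^J]=\beta\sum_{i\in E_+}x_i\log\lambda_i
                   +\delta\sum_{i\in E_+}x_i\,|\log\lambda_i|.
 \label{eq:activity-term}
\end{equation}

Now fix $\ell$ and condition on $I=\{i_1,\ldots,i_m\}$. Write
$I_j=\{i_1,\ldots,i_j\}$ and $q_j=\rho_\ell(i_j\mid I_{j-1})$. Then
$0<q_j\le1$ by Lemma~\ref{lem:ratios}. Telescoping along $J$ and using the
same lemma, we get
\[
 \log\frac{\partial_Jh_\ell(v^\ell)}{h_\ell(v^\ell)}
 =\sum_{j:\,i_j\in J}\log\rho_\ell(i_j\mid J\cap I_{j-1})
 \ge\sum_{j:\,i_j\in J}\log q_j .
\]
Each $\log q_j$ is nonpositive and appears with probability at most
$\beta+\delta$. Telescoping along $I$ gives
\[
 \sum_{j=1}^m\log q_j=\log\frac{\partial_Ih_\ell(v^\ell)}{h_\ell(v^\ell)}
 \ge-\log h_\ell(v^\ell).
\]
Consequently
\[
 \E[\log\partial_Jh_\ell(v^\ell)]
 \ge(1-\beta-\delta)\log h_\ell(v^\ell)
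 =(\gamma+\delta)\log h_\ell(v^\ell).
\]
Substituting this bound and~\eqref{eq:activity-term} into~\eqref{eq:trial}
proves~\eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $0<\beta<\alpha_*$, so that $\beta<(1-\beta)^2$. Choose
$\delta\in(0,\beta)$ small enough that $\gamma=1-\beta-2\delta$ is positive
and satisfies $\beta\le\gamma^2$. Take the law $\mu$ given by
Lemma~\ref{lem:choice}. For $i\in E_+$, equation~\eqref{eq:marginal},
Lemma~\ref{lem:correlation}, and~\eqref{eq:choice} give
\[
 \beta x_i=\lambda_i\,\E[\rho_1(i\mid S)\,\rho_2(i\mid S)]
 \ge\gamma^2\lambda_i\,\rho_1(i\mid\varnothing)\,\rho_2(i\mid\varnothing).
\]
Thus $\lambda_i\,\rho_1(i\mid\varnothing)\,\rho_2(i\mid\varnothing)\le x_i$.
By~\eqref{eq:insert} and Lemma~\ref{lem:ratios}, it follows that
$\mu(T+i)\le x_i\mu(T)$ whenever $\mu(T)>0$ and $i\in E_+\setminus T$. If
$\mu(T)=0$ or $i\notin E_+$, then $\mu(T+i)=0$. So $\mu$ is admissible, and
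its marginal vector is $\beta x$.

Let $\beta$ increase to $\alpha_*$. By compactness, a subsequence of these
laws converges to an admissible law on common independent sets with marginal
vector $\alpha_*x$. Lemma~\ref{lem:implement} turns it into the required
scheme.
\end{proof}

\section{Prophet inequality and optimality}
\label{sec:prophet}

The passage from an OCRS to a prophet inequality is standard~\cite{fsz}.

\begin{proof}[Proof of Corollary~\ref{cor:prophet}]
Let $I^*$ be a maximum-value common independent set, with ties broken by a
fixed rule. Put $a_i(X_i)=\Prb(i\in I^*\mid X_i)$ and $x_i=\Prb(i\in I^*)$.
Then $x\in P(M_1)\cap P(M_2)$. When $i$ arrives, declare it active with
probability $a_i(X_i)$, and pass only this status to the scheme of
Theorem~\ref{thm:two}. The statuses are independent and have probabilities
$x_i$. Given that $i$ is active, it is accepted with probability $\alpha_*$,
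independently of its value. The expected accepted value is therefore
\[
 \alpha_*\sum_i\E[X_i\,a_i(X_i)]=\alpha_*\,\E\Bigl[\sum_{i\in I^*}X_i\Bigr].
 \qedhere
\]
\end{proof}

We finish with the matching upper bounds. They concern rank one and bipartite
matchings, which are already treated in~\cite{ann}, and we include them only
for completeness.

\begin{proposition}
\label{prop:upper}
Stationary schemes cannot guarantee selectability above $1/2$ for rank-one
matroids, or above $\alpha_*$ for intersections of two partition matroids.
\end{proposition}

\begin{proof}
Let $p_m$ be the probability that a stationary scheme accepts exactly $m$
elements. In both instances below, $n\ge2$ and $x_i=1/n$ for every $i$.

First take $n$ parallel elements. Summing~\eqref{eq:necessary} over $i$ with
$T=\varnothing$ gives $(1-1/n)p_1\le p_0=1-p_1$. The selectability is at most
$p_1\le n/(2n-1)$, which tends to $1/2$.

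Next take the matchings of $K_{n,n}$. A matching of size $m$ has $(n-m)^2$
one-edge extensions. Summing~\eqref{eq:necessary} over all of them gives
\[
 (m+1)\,p_{m+1}\le\frac{(n-m)^2}{n-1}\,p_m .
\]
Fix $a\in(\alpha_*,1)$, so that $(1-a)^2<a$. There is a constant $\theta<1$
such that $p_{m+1}\le\theta p_m$ for all large $n$ and all $m\ge an$. The
expected number of accepted edges is thus at most
$\lceil an\rceil+\sum_{j\ge1}j\theta^j=an+O(1)$. Since $x(E)=n$, the
selectability is at most $a+O(1/n)$. Let $n\to\infty$ and then
$a\downarrow\alpha_*$.
\end{proof}

\paragraph{AI Use Statement.}
This paper was written by an AI system. Its proofs have not been checked in a
proof assistant.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{abhm}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal.
Optimal matroid prophets against almighty adversaries and delegation.
arXiv:2611.30933, 2026.

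\bibitem{ann}
M.~R. Aminian, R.~Niazadeh, and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to
Bayesian online resource allocation. arXiv:2603.21532, 2026.

\bibitem{ao}
N.~Anari and S.~Oveis Gharan.
A generalization of permanent inequalities and applications in counting and
optimization. In \emph{STOC}, 2017.

\bibitem{bb}
J.~Borcea and P.~Br\"and\'en.
Applications of stable polynomials to mixed determinants: Johnson's
conjectures, unimodality, and symmetrized Fischer products.
\emph{Duke Mathematical Journal}, 143, 2008.

\bibitem{branden}
P.~Br\"and\'en.
Polynomials with the half-plane property and matroid theory.
\emph{Advances in Mathematics}, 216, 2007.

\bibitem{cosw}
Y.-B. Choe, J.~G. Oxley, A.~D. Sokal, and D.~G. Wagner.
Homogeneous multivariate polynomials with the half-plane property.
\emph{Advances in Applied Mathematics}, 32, 2004.

\bibitem{edmonds}
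J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, 1970.

\bibitem{efgt}
T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang.
Prophet matching with general arrivals.
\emph{Mathematics of Operations Research}, 47, 2022.

\bibitem{fsz}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection
problems. \emph{SIAM Journal on Computing}, 50, 2021.

\bibitem{gw}
N.~Gravin and H.~Wang.
Prophet inequality for bipartite matching: Merits of being simple and non
adaptive. In \emph{EC}, 2019.

\bibitem{hl}
O.~J. Heilmann and E.~H. Lieb.
Theory of monomer-dimer systems.
\emph{Communications in Mathematical Physics}, 25, 1972.

\bibitem{kp}
S.~Kalantarzadeh and K.~Pashkovich.
Simple and almost non-adaptive $\frac12$-approximation for matroid prophet
inequalities. arXiv:2607.20269, 2026.

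\bibitem{kw}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{leesingla}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet
inequalities. In \emph{ESA}, 2018.

\bibitem{liebsokal}
E.~H. Lieb and A.~D. Sokal.
A general Lee--Yang theorem for one-component and multicomponent
ferromagnets. \emph{Communications in Mathematical Physics}, 80, 1981.

\bibitem{mmg}
C.~MacRury, W.~Ma, and N.~Grammel.
On (random-order) online contention resolution schemes for the matching
polytope of (bipartite) graphs. In \emph{SODA}, 2023.

\bibitem{mnv}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids.
arXiv:2609.20939, 2026.

\bibitem{sv}
D.~Straszak and N.~K. Vishnoi.
Real stable polynomials and matroids: Optimization and counting.
In \emph{STOC}, 2017.

\bibitem{wagner}
D.~G. Wagner.
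Multivariate stable polynomials: Theory and applications.
\emph{Bulletin of the American Mathematical Society}, 48, 2011.

\end{thebibliography}
\endgroup

\end{document}
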